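\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathcal{L}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\title{Almost commuting matrices, $K$-theory, and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
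We determine all compact metrizable spaces $X$, of any dimension, for which $C(X)$ is matricially semiprojective. This happens exactly when every closed subset $Y\subseteq X$ has $H^2(Y;\Q)=0$ and torsion-free $K^1(Y)$. The covering dimensions which occur are $0,1,2,3$ and $\infty$. This answers a question of Enders and Shulman. It also corrects their characterization of the finite-dimensional case, which excludes dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Halmos \cite{Hal} asked whether matrices which almost commute in the operator norm must be close to commuting matrices, with estimates independent of their size. The answer depends on the other relations that the matrices are required to satisfy. A system of relations for commuting normal matrices is described by a compact space $X$, the set of its scalar solutions. Approximate matrix solutions are close to exact ones precisely when $C(X)$ is \emph{matricially semiprojective}, that is, when every $*$-homomorphism
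\[
C(X)\to \prod M_{k_n}(\C)\Big/\bigoplus M_{k_n}(\C)
\]
lifts to $\prod M_{k_n}(\C)$. The problem of describing these spaces goes back to Voiculescu \cite{V83}. Here are the principal known cases.

\begin{center}
\begin{tabular}{||c|c|c||}
\hline
Space $X$ & Matricially semiprojective? & Reference\\
\hline\hline
$\mathbb T^2$ & No & Voiculescu \cite{V83}\\
$[0,1]^3$ & No & Voiculescu \cite{V81}, Davidson \cite{Dav85}\\
finite graphs & Yes & Loring \cite{Lor}\\
$[0,1]^2$ & Yes & Lin \cite{Lin}\\
$\R P^2$ & Yes & Eilers, Loring, Pedersen \cite{ELP}\\
$\dim X\le2$ & Iff $H^2(X;\Q)=0$ & Enders, Shulman \cite{ES}\\
\hline
\end{tabular}
\end{center}

The closest earlier work is that of Enders and Shulman. Their main theorem \cite[Th.~4.1]{ES} states that, for finite-dimensional $X$, the algebra $C(X)$ is matricially semiprojective if and only if $\dim X\le2$ and $H^2(X;\Q)=0$. They ask whether finite-dimensionality can be dropped \cite[Question~4.2]{ES}, and point to the \emph{hereditarily infinite-dimensional} compacta as the difficult case. These are the infinite-dimensional compacta whose nonempty closed subsets all have dimension $0$ or $\infty$.

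We solve the problem for all compact metrizable spaces. Below, cohomology is \v Cech cohomology, $SU=\bigcup_n SU(n)$, and $\dim_\Q$ is rational cohomological dimension.

\medskip
\noindent\textbf{Main theorem.} \emph{For a compact metrizable space $X$ the following are equivalent:
\begin{enumerate}
\item $C(X)$ is matricially semiprojective;
\item for every closed $Y\subseteq X$, $H^2(Y;\Q)=0$ and $K^1(Y)$ is torsion-free;
\item for every closed $Y\subseteq X$, $H^2(Y;\Q)=0$ and all maps $Y\to SU$ are null-homotopic.
\end{enumerate}
If $\dim X<\infty$, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{3}
\item for every closed $Y\subseteq X$, $H^2(Y;\Q)=0$ and $H^3(Y;\Z)=0$;
\item $\dim X\le3$, $\dim_\Q X\le2$, $H^2(X;\Q)=0$ and $H^3(X;\Z)=0$.
\end{enumerate}}
\medskip

Condition (5) agrees with the criterion of \cite{ES} in every finite dimension except three. In dimension three that criterion is incorrect.

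\medskip
\noindent\textbf{Theorem \ref{cone}.} \emph{The cone $X$ over a Pontryagin surface has dimension $3$, and $C(X)$ is matricially semiprojective.}
\medskip

The bound $\dim X\le 2$ is derived in \cite{ES} from a rational version of Hopf's extension theorem \cite[Th.~3.5]{ES}, which fails for the M\"obius band $M$. Indeed, $H^1(M;\Q)\to H^1(\partial M;\Q)$ is onto, but a homeomorphism $\partial M\to S^1$ does not extend over $M$. The consequence \cite[Th.~3.7]{ES} fails for the cone above. The results of \cite{ES} for $\dim X\le2$ in the table, and the auxiliary facts that we quote from that paper, do not depend on these two statements.

The question about infinite-dimensional spaces has a negative answer, and it stays negative for the corrected criterion.

\medskip
\noindent\textbf{Theorem \ref{infinite}.} \emph{There is a hereditarily infinite-dimensional compactum $X$ such that $C(X)$ is matricially semiprojective.}

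\medskip
\noindent\textbf{Theorem \ref{needK}.} \emph{There is an infinite-dimensional compactum $X$ satisfying (4) such that $C(X)$ is not matricially semiprojective.}
\medskip

Most of the work goes into the implication (2)$\Rightarrow$(1). Its analytic input is Dadarlat's stable uniqueness theorem \cite{Dad}, which lets one correct an approximate representation after adding many point evaluations. Finding these point evaluations inside the given representation is a strategy familiar from the work of Lin and of Gong and Lin \cite{GL}. The difficulty is that different parts of $X$ can carry multiplicities of very different orders of magnitude. We record these orders by the totally ordered set of ideals of a matrix ultraproduct. We show that after a small perturbation only finitely many closed sets occur as spectra in the quotients, and this makes an induction along the ideals possible. Neither Lin's theorem nor the results of \cite{ELP} are used.

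Section 2 collects preliminaries, and Section 3 compares the topological conditions (2)--(5). The main theorem is proved in Section 4. Section 5 contains the three examples.

\section{Preliminaries}

A compactum is a compact metric space, always taken of diameter at most $1$. Polyhedra are compact. Ideals are closed and two-sided. Homomorphisms of $C^*$-algebras and representations are $*$-preserving and unital. If a projection $p$ commutes with the range of $\varphi\colon C(X)\to B$, we regard $p\varphi$ as a homomorphism into $pBp$.

\subsection{Matricial semiprojectivity and approximable homomorphisms}

Let $\Lip$ be the set of $1$-Lipschitz functions $X\to[0,1]$. It is compact and spans a dense subspace of $C(X)$. For unital completely positive (u.c.p.) maps $\varphi,\psi\colon C(X)\to B$ put
\[
d(\varphi,\psi)=\sup_{f\in\Lip}\|\varphi(f)-\psi(f)\|.
\]
This metric induces pointwise convergence. Since Lipschitz functions extend, it does not matter whether maps which factor through $C(Y)$, $Y\subseteq X$, are compared on $X$ or on $Y$. The \emph{defect} of $\psi$ is $\sup_{f,g\in\Lip}\|\psi(fg)-\psi(f)\psi(g)\|$.

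\begin{lemma}[{\cite[Prop.~2.8, Lemmas 4.9 and 4.16]{ES}}]\label{ES}
\leavevmode
\begin{enumerate}
\item[(a)] $C(X)$ is matricially semiprojective if and only if for every $\varepsilon>0$ there is $\delta>0$ such that, for all $k$, every u.c.p.\ map $C(X)\to M_k(\C)$ of defect at most $\delta$ is within $\varepsilon$ of a homomorphism.
\item[(b)] If $C(X)$ is matricially semiprojective, then so is $C(Y)$ for every closed $Y\subseteq X$.
\end{enumerate}
\end{lemma}

The \emph{spectrum} $\spec\varphi$ of a homomorphism $\varphi\colon C(X)\to B$ is the closed set with $\ker\varphi=C_0(X\setminus\spec\varphi)$. For an ideal $J$ of $B$, we write $\varphi_J$ for the induced map to $B/J$. The homomorphisms with finite spectrum are those of the form $f\mapsto\sum f(x_i)p_i$, where the $p_i$ are projections with sum $1$. We call $\varphi$ \emph{approximable} if it is a limit of such homomorphisms.

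We shall use two observations freely. If $d(\varphi,\psi)\le\delta$, then every point of $\spec\psi$ is within $\delta$ of $\spec\varphi$; to see this, test on $\dist(\cdot,\spec\varphi)$. If the spectra of $\varphi$ and $\psi$ lie in one set of diameter at most $\varepsilon$, then $d(\varphi,\psi)\le\varepsilon$. In particular, moving each $x_i$ by at most $\varepsilon$ changes $\sum f(x_i)p_i$ by at most $\varepsilon$. It follows that an approximable $\varphi$ can be approximated using only points of $\spec\varphi$.

\begin{lemma}\label{cut}
Let $\varphi,\rho\colon C(X)\to B$ be homomorphisms and let $e$ be a projection commuting with the range of $\rho$. Suppose that $\|(1-e)(\varphi(f)-\rho(f))\|\le\delta$ for all $f\in\Lip$. Then $\psi=e\varphi(\cdot)e$ has defect at most $\delta^2$, and $d(\varphi,\psi+(1-e)\rho)\le2\delta$.
\end{lemma}

\begin{proof}
We have $\|(1-e)\varphi(f)e\|\le\delta$ and $\psi(fg)-\psi(f)\psi(g)=e\varphi(f)(1-e)\varphi(g)e$, which gives the first claim. With $b=\varphi(f)-\rho(f)$, the second follows from
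\[
\varphi(f)-\psi(f)-(1-e)\rho(f)=b-ebe=(1-e)b+eb(1-e).\qedhere
\]
\end{proof}

\subsection{Quotients of products of matrix algebras}

Let $\mathcal C$ be the class of quotients of countable products of matrix algebras. Such algebras have real rank zero and stable rank one. Hence their hereditary subalgebras have approximate units of projections, and finite families of projections with sum $1$ lift from their quotients \cite{BP}. The class $\mathcal C$ is closed under quotients, corners, matrix amplifications and countable products.

\begin{lemma}\label{classC}
If $B\in\mathcal C$, then $K_1(B)=0$ and $K_0(B)$ is torsion-free.
\end{lemma}

\begin{proof}
In a product of matrix algebras the invertible elements are dense and form a connected set. Both properties pass to quotients, so $K_1(B)=0$. Given $x\in K_0(B)$, lift projections representing it and compare their ranks in each coordinate. This gives a decomposition $B=B_1\oplus B_2$ in which $x=([p_1],-[p_2])$ for projections $p_i$ over $B_i$. If $x$ is torsion, stable finiteness forces $p_1=p_2=0$.
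\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\mathcal U\subseteq\mathcal C$ consist of the quotients of norm ultraproducts $Q=\prod_\omega M_{k_n}(\C)$. This class is closed under quotients, corners and matrix amplifications. Any two projections in an algebra $B\in\mathcal U$ are comparable. This has the following consequences.
\begin{enumerate}
\item[(U1)] The ideals of $B$ are totally ordered.
\item[(U2)] If $J$ is an ideal and $e\in J$, $p\notin J$ are projections, then $p$ dominates any finite number of mutually orthogonal projections equivalent to $e$.
\item[(U3)] Every proper ideal of $Q$ lies in the kernel ideal of the limit trace. Every simple algebra in $\mathcal U$ is a von Neumann algebra.
\end{enumerate}
For (U3), recall that the tracial ultraproduct is a finite factor, hence simple, and apply (U1).

Let $\varphi\colon C(X)\to B\in\mathcal C$ be a homomorphism, and let $D\subseteq V\subseteq X$ with $D$ closed and $V$ open. For a projection $e\in B$ we write $D\prec e\prec V$ if
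\[
\varphi(g)\le e\le\varphi(h)
\]
for some continuous $g,h\colon X\to[0,1]$ with $g|_D=1$ and $\supp h\subseteq V$. In that case $e\varphi(g)=\varphi(g)$ and $\varphi(h)e=e$. Such a projection always exists. Choose $u\colon X\to[0,1]$ equal to $1$ on $D$ and to $0$ off $V$, lift $\varphi(u)$ to a positive contraction in a product of matrix algebras, and take the image of its spectral projection for $(1/2,1]$.

\subsection{$K$-theory and $K$-homology}

By Freudenthal's theorem \cite{Fr}, every compactum $Y$ is the limit of an inverse sequence of polyhedra $P_m$ with surjective connecting maps and $\dim P_m\le\dim Y$. We call this a \emph{polyhedral expansion} and regard $C(P_m)$ as a subalgebra of $C(Y)$. Cohomology, $K$-theory and the homotopy set $[\,\cdot\,,T]$, for a CW-complex $T$, are \emph{continuous}: they turn inverse limits of compacta into direct limits.

Let $\bar K^0(Y)$ be the quotient of $K^0(Y)$ by the subgroup $H^0(Y;\Z)$ generated by the projections of $C(Y)$. The determinant splits off a torsion-free summand of $K^1(Y)$,
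\begin{equation}\label{det}
K^1(Y)=H^1(Y;\Z)\oplus[Y,SU],
\end{equation}
and the Chern character gives
\begin{equation}\label{chern}
\bar K^0(Y)\otimes\Q\cong\bigoplus_{k\ge1}H^{2k}(Y;\Q),\qquad
[Y,SU]\otimes\Q\cong\bigoplus_{k\ge1}H^{2k+1}(Y;\Q).
\end{equation}

We refer to \cite{Bl} for $KK$-theory. For a polyhedron $P$, the $K$-homology group $K_0(P)=KK(C(P),\C)$ splits naturally as $H_0(P)\oplus\bar K_0(P)$. Here $H_0(P)$ is generated by the point evaluations, and $\bar K_0(P)$ is the annihilator of $H^0(P;\Z)$. The universal coefficient theorem gives a natural exact sequence
\begin{equation}\label{UCT}
0\to\Ext(K^1(P),\Z)\to\bar K_0(P)\to\Hom(\bar K^0(P),\Z)\to0.
\end{equation}
If $B$ is $\sigma$-unital, $K_1(B)=0$ and $K_0(B)$ is torsion-free, the Kasparov product is a natural isomorphism
\begin{equation}\label{kunneth}
K_0(P)\otimes K_0(B)\cong KK(C(P),B).
\end{equation}
Indeed, $K_0(B)$ is flat, so the graded versions of both sides are homology theories in $P$, and they agree on a point.

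Two representations $\pi,\pi'$ of $C(P)$ on a separable Hilbert space which agree modulo the compact operators form a \emph{Cuntz pair}. It has a class $[\pi,\pi']\in K_0(P)$, and $[\pi,\pi']+[\pi',\pi'']=[\pi,\pi'']$.

For a map $\varphi\colon C(X)\to B$ and a tuple $z=(z_1,\dots,z_N)$ of points, let $\varphi\oplus\ev_z\colon C(X)\to M_{N+1}(B)$ be the map $f\mapsto\operatorname{diag}(\varphi(f),f(z_1)1_B,\dots,f(z_N)1_B)$.

\begin{theorem}[Dadarlat {\cite[Th.~A]{Dad}}]\label{dadarlat}
Let $B$ be a unital $C^*$-algebra, $P$ a polyhedron, and $\varphi,\psi\colon C(P)\to B$ homomorphisms with the same class in $KK(C(P),B)$. For every finite $G\subseteq C(P)$ and $\gamma>0$ there are a tuple $z\in P^N$ and a unitary $u\in M_{N+1}(B)$ such that
\[
\|(\varphi\oplus\ev_z)(g)-u(\psi\oplus\ev_z)(g)u^*\|<\gamma\qquad(g\in G).
\]
\end{theorem}

\subsection{Cohomological dimension}

For an abelian group $G$, one has $\dim_GX\le n$ if and only if $H^n(X;G)\to H^n(Y;G)$ is onto for every closed $Y\subseteq X$ \cite[Th.~1.1]{DrS}. Therefore
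\begin{equation}\label{cohdim}
H^n(Y;G)=0\text{ for all closed }Y\subseteq X\iff\dim_GX\le n\text{ and }H^n(X;G)=0.
\end{equation}
Always $\dim_GX\le\dim X$. By Alexandroff's theorem, $\dim_\Z X=\dim X$ when $\dim X<\infty$ \cite[Th.~1.4]{DrS}.

\section{Auxiliary topological results}

\begin{definition}
A compactum $X$ is \emph{admissible} if it satisfies condition (2) of the main theorem.
\end{definition}

Closed subsets of admissible compacta are admissible.

\subsection{Cohomology of closed subsets}

The first lemma is a classical minimal carrier argument.

\begin{lemma}\label{carrier}
If $H^2(Y;\Q)=0$ for all closed $Y\subseteq X$, then $H^n(Y;\Q)=0$ for all closed $Y\subseteq X$ and all $n\ge2$.
\end{lemma}

\begin{proof}
Assume the assertion for $n$, and let $0\ne x\in H^{n+1}(Y;\Q)$. By continuity and Zorn's lemma there is a minimal closed $Z\subseteq Y$ with $x|_Z\ne0$. It has more than one point, so it is a union of two proper closed subsets $Z_1,Z_2$. The class $x$ vanishes on both. The Mayer--Vietoris sequence now gives $H^n(Z_1\cap Z_2;\Q)\neq0$, a contradiction.
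\end{proof}

\begin{proposition}\label{top}
Conditions (2) and (3) of the main theorem are equivalent. If $\dim X<\infty$, they are also equivalent to (4) and to (5).
\end{proposition}

\begin{proof}
Under either (2) or (3), the group $[Y,SU]$ is torsion by Lemma \ref{carrier} and \eqref{chern}. So (2)$\Leftrightarrow$(3) follows from \eqref{det}.

Let $\dim X<\infty$. Then (4)$\Leftrightarrow$(5) by \eqref{cohdim} and Alexandroff's theorem. The map $SU\to K(\Z,3)$ is bijective on $\pi_i$ for $i\le4$ and onto for $i=5$. Hence $[Y,SU]=H^3(Y;\Z)$ whenever $\dim Y\le4$, which proves (3)$\Leftrightarrow$(4) for $\dim X\le4$. In particular, no $4$-dimensional compactum satisfies (3), because it violates (5). If $4<\dim X<\infty$, the inductive description of dimension provides a closed subset of dimension $4$, so (3), (4) and (5) all fail.
\end{proof}

\subsection{$K$-homology of polyhedral expansions}

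\begin{lemma}\label{pro}
For a polyhedral expansion $Y=\varprojlim P_m$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\bar K^0(Y)$ is torsion and $K^1(Y)$ is torsion-free;
\item[(b)] for every $l$ there is $m\ge l$ such that $\bar K_0(P_m)\to\bar K_0(P_l)$ is zero.
\end{enumerate}
Both hold if $Y$ is admissible.
\end{lemma}

\begin{proof}
Call an inverse sequence with the property in (b) pro-zero. The middle terms of the sequences \eqref{UCT} for the $P_m$ are pro-zero if and only if both outer terms are.

For a finitely generated abelian group $A$ there is a natural isomorphism $\Ext(A,\Z)\cong\Hom(\tors A,\Q/\Z)$. So the left terms are pro-zero exactly when each $\tors K^1(P_l)$ is killed in some $K^1(P_m)$. The right terms are pro-zero exactly when each $\bar K^0(P_l)\otimes\Q$ is killed in some $\bar K^0(P_m)\otimes\Q$. By finite generation and continuity, these two conditions amount to (a).

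The last assertion follows from Lemma \ref{carrier} and \eqref{chern}.
\end{proof}

\section{Matricial semiprojectivity of $C(X)$}

\begin{theorem}[Main theorem]\label{main}
For every compactum $X$, conditions (1)--(3) of the introduction are equivalent. If $\dim X<\infty$, conditions (1)--(5) are equivalent.
\end{theorem}

In view of Proposition \ref{top}, it remains to show that admissibility is sufficient (Theorem \ref{suff}) and necessary (Theorem \ref{nec}).

\subsection{Sufficiency}

We start with approximation after adding point evaluations.

\begin{lemma}\label{stable}
Let $X$ be admissible, $B\in\mathcal C$, $\psi\colon C(X)\to B$ a homomorphism, and $\gamma>0$. There is a tuple $y\in X^N$ such that $\psi\oplus\ev_y$ is at distance less than $\gamma$ from a homomorphism with finite spectrum.
\end{lemma}

\begin{proof}
Take a polyhedral expansion $X=\varprojlim P_m$. Choose $l$ and a finite $G\subseteq C(P_l)$ such that every $f\in\Lip$ is within $\gamma/4$ of $G$. Choose $m$ as in Lemma \ref{pro}(b). By Lemma \ref{classC} and \eqref{kunneth}, the class of $\psi|_{C(P_m)}$ lies in $K_0(P_m)\otimes K_0(B)$. Its image, the class of $\psi|_{C(P_l)}$, therefore lies in $H_0(P_l)\otimes K_0(B)$.

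Let $\chi_i$ be the characteristic functions of the components of $P_l$, and pick a point $a_i$ in each component. Pairing with the $\chi_i$ shows that
\[
[\psi|_{C(P_l)}]=\sum_i[\ev_{a_i}]\otimes[\psi(\chi_i)].
\]
This is the class of $\rho(g)=\sum_i g(a_i)\psi(\chi_i)$. Theorem \ref{dadarlat}, applied with $G$ and $\gamma/4$, gives a tuple $z$ and a unitary $u$. Lift the points $a_i$ to $X$, thereby extending $\rho$ to $C(X)$, and lift $z$ to $y\in X^N$. Then $\psi\oplus\ev_y$ is within $3\gamma/4$ of $u(\rho\oplus\ev_y)u^*$.
\end{proof}

If approximability is already known modulo an ideal, the additional point evaluations can be found inside the given homomorphism.

\begin{lemma}\label{absorb}
Let $X$ be admissible, $J$ a proper ideal of $B\in\mathcal U$, $\varphi\colon C(X)\to B$ a homomorphism, and $\varepsilon\ge0$. Suppose that $\varphi_J$ is approximable and that every point of $\spec\varphi$ is within $\varepsilon$ of $\spec\varphi_J$. Then the distance from $\varphi$ to the homomorphisms with finite spectrum is at most $\varepsilon$. In particular, $\varphi$ is approximable if $\spec\varphi=\spec\varphi_J$.
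\end{lemma}

\begin{proof}
We may assume $X=\spec\varphi$. For $k\ge1$, approximate $\varphi_J$ and lift the projections. This gives
\[
\rho_k(f)=\sum_i f(x_{k,i})p_{k,i}\in B,\qquad p_{k,i}\notin J,\qquad d(\varphi_J,(\rho_k)_J)<1/k.
\]
Every point of $X$ is within $\varepsilon+1/k$ of some $x_{k,i}$.

Each $p_{k,i}Jp_{k,i}$ has an approximate unit of projections. Summing over $i$ gives an approximate unit for $J$ of projections which commute with all $p_{k,i}$. As $\Lip$ is compact, one of them, $e_k$, satisfies
\[
\|(1-e_k)(\varphi(f)-\rho_k(f))\|\le1/k\qquad(f\in\Lip).
\]
Put $\psi_k=e_k\varphi(\cdot)e_k$. By Lemma \ref{cut},
\begin{equation}\label{split}
d(\varphi,\psi_k+(1-e_k)\rho_k)\le2/k,
\end{equation}
and the $\psi_k$ induce a homomorphism into $\prod e_kBe_k/\bigoplus e_kBe_k\in\mathcal C$.

Fix $\gamma>0$, apply Lemma \ref{stable} to this homomorphism, and lift the resulting homomorphism with finite spectrum. Using compactness of $\Lip$ again, we obtain $y\in X^N$ such that, for all large $k$, the map
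\[
\psi_k\oplus\ev_y\colon C(X)\to M_{N+1}(e_kBe_k)
\]
is within $\gamma$ of a homomorphism with finite spectrum.

Fix such a $k$. For each $j\le N$ choose $i(j)$ with $\dist(y_j,x_{k,i(j)})\le\varepsilon+1/k$. The projections $(1-e_k)p_{k,i}$ are not in $J$. By (U2) there are mutually orthogonal projections $q_j\le(1-e_k)p_{k,i(j)}$, each equivalent to $e_k$. Put $q=e_k+\sum_jq_j$. Then $\psi_k+(1-e_k)\rho_k$ is within $\varepsilon+1/k$ of
\[
f\mapsto\Big(\psi_k(f)+\sum_jf(y_j)q_j\Big)+(1-q)\rho_k(f).
\]
Under $qBq\cong M_{N+1}(e_kBe_k)$ the term in parentheses is $(\psi_k\oplus\ev_y)(f)$. By \eqref{split}, $\varphi$ is within $\varepsilon+3/k+\gamma$ of a homomorphism with finite spectrum. Let $k\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{lemma}\label{step}
Let $X$ be admissible, $B\in\mathcal U$, and $\varphi\colon C(X)\to B$ a homomorphism. Let $J\ne B$ be a minimal nonzero ideal. If $\varphi_J$ is approximable, then so is $\varphi$.
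\end{lemma}

\begin{proof}
Let $Y=\spec\varphi_J$, $\varepsilon>0$ and $E=\{x:\dist(x,Y)\ge\varepsilon\}$. Choose an open $W\supseteq E$ whose closure misses $Y$, and a projection $e$ with $\overline W\prec e\prec X\setminus Y$. Then $e\in J$ and $\varphi(C_0(W))\subseteq eBe$. Since $J$ is minimal, $eBe$ is zero or simple. It is thus a von Neumann algebra by (U3), and $\varphi|_{C_0(W)}$ extends to a Borel functional calculus $\Phi$ on $W$ with values in $eBe$.

Put $p=\Phi(\chi_E)$, and take $g\in C_0(W)$ equal to $1$ on $E$. For $f\in C(X)$,
\[
\varphi(f)p=\varphi(fg)p=\Phi(f\chi_E)=p\varphi(f).
\]
Uniform approximation by simple functions on $E$ shows that $p\varphi$ is approximable. The other summand $(1-p)\varphi$ kills all functions vanishing off $E$, so its spectrum lies within $\varepsilon$ of $Y$. Since $p\in J$, it equals $\varphi_J$ modulo $J$. By Lemma \ref{absorb}, applied in $(1-p)B(1-p)$, its distance to the homomorphisms with finite spectrum is at most $\varepsilon$. The same then holds for $\varphi$, and $\varepsilon$ was arbitrary.
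\end{proof}

These two lemmas do not suffice if $\spec\varphi_J$ varies continuously with $J$. The next two remove this possibility. They hold for every compactum $X$.

\begin{lemma}\label{summand}
Let $\varphi\colon C(X)\to Q=\prod_\omega M_{k_n}(\C)$ be a homomorphism, and let $D\subseteq U\subseteq X$ with $D$ closed and $U$ nonempty and open. There is a projection $p\in Q$ commuting with the range of $\varphi$ such that
\begin{enumerate}
\item[(a)] $\spec(p\varphi)\subseteq\overline U$;
\item[(b)] the ideal generated by $p$ contains $\varphi(g)$ for some $g$ with $g|_D=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $D\prec q\prec U$, with corresponding functions $g,h$. If $q=0$, take $p=0$. Otherwise represent $q$ by projections of ranks $r_n\ge1$. For a projection $e\in Q$ represented by projections $e_n$, put
\[
t(e)=\lim_\omega\frac{\rank e_n}{r_n}\in[0,\infty].
\]
Let $u=\dist(\cdot,U)$. We claim that for every $\delta>0$ there is a projection $p$ with
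\begin{equation}\label{almost}
t(p)>1/2,\qquad p\varphi(u)=0,\qquad\|[p,\varphi(f)]\|\le2\delta\quad(f\in\Lip).
\end{equation}

Suppose that $V_1,\dots,V_s\subseteq U$ are disjoint nonempty open sets of diameter less than $\delta$, and that $E_j\prec p_j\prec V_j$, with upper functions $h_j$. Then $p=\sum p_j$ is a projection with $p\varphi(u)=0$. For $x_j\in V_j$ and $f\in\Lip$, the element
\[
\varphi(f)p-\sum_jf(x_j)p_j=\varphi\Big(\sum_j(f-f(x_j))h_j\Big)p
\]
has norm at most $\delta$, which gives the commutator estimate. It remains to arrange $t(p)>1/2$. Let $J$ be the ideal generated by $q$.

If $U$ contains a point $z$ of $\spec\varphi_J$, take $s=1$ and $E_1=\{z\}$. Then $p\notin J$, so $t(p)\ge1$ by (U2).

Otherwise choose an open $W$ with $\supp h\subseteq W\subseteq\overline W\subseteq U$, and $\overline W\prec e\prec U$. Then $e\in J$, so $e$ is subequivalent to a finite multiple of $q$, and $t(e)<\infty$. Hence $\tau(a)=\lim_\omega\operatorname{Tr}(e_na_ne_n)/r_n$ is a bounded trace on $eQe$, equal to $t$ on projections. The functional $\tau\circ\varphi$ on $C_0(W)$ is a finite measure $\mu$, and $\mu(W)\ge\tau(\varphi(h))\ge t(q)=1$. By regularity there are finitely many disjoint compact sets $E_j\subseteq W$ of diameter less than $\delta$ with $\sum\mu(E_j)>1/2$. Take disjoint neighborhoods $V_j\subseteq W$ of diameter less than $\delta$. Then $t(p_j)\ge\mu(E_j)$, and the claim follows.

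Now use a diagonal argument. Let $(p_n^{(j)})_n$ be projections representing a solution of \eqref{almost} for $\delta=1/j$. Let $(f_i)$ be dense in $\Lip$, and fix representing sequences for $\varphi(u)$ and the $\varphi(f_i)$. The set $S_j$ of all $n\ge j$ with
\[
\rank p_n^{(j)}>\frac{r_n}2,\qquad\|p_n^{(j)}\varphi(u)_n\|<\frac1j,\qquad\max_{i\le j}\|[p_n^{(j)},\varphi(f_i)_n]\|<\frac3j
\]
belongs to $\omega$. Let $p_n=p_n^{(j)}$ for the largest $j$ with $n\in S_j$, and $p_n=0$ if there is none. The resulting $p\in Q$ commutes with the range of $\varphi$. It satisfies $p\varphi(u)=0$, which is (a). Since $t(p)\ge1/2$, the ideal it generates contains $q$, and hence $\varphi(g)$.
\end{proof}

\begin{lemma}\label{finite}
Let $\varphi\colon C(X)\to Q=\prod_\omega M_{k_n}(\C)$ be a homomorphism and $\varepsilon>0$. There is a homomorphism $\varphi'$ with $d(\varphi,\varphi')\le\varepsilon$ such that only finitely many sets occur as $\spec\varphi'_J$, for $J$ an ideal of $Q$.
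\end{lemma}

\begin{proof}
Cover $X$ by nonempty closed sets $D_1,\dots,D_s$ with open neighborhoods $U_i$ of diameter at most $\varepsilon$. Put $e_0=1$. Successively apply Lemma \ref{summand} to $e_{i-1}\varphi$ and $D_i\subseteq U_i$, obtaining $p_i\le e_{i-1}$, and put $e_i=e_{i-1}-p_i$. (Nonzero corners of $Q$ are again matrix ultraproducts. If $e_{i-1}=0$, let $p_i=0$.) Then
\[
\varphi=e_s\varphi+\sum_ip_i\varphi,\qquad\spec(p_i\varphi)\subseteq\overline{U_i},
\]
and for every ideal $J$,
\begin{equation}\label{miss}
p_i\in J\ \Longrightarrow\ D_i\cap\spec(e_s\varphi)_J=\emptyset.
\end{equation}

We replace $p_i\varphi$ by a homomorphism $\sigma_i\colon C(X)\to p_iQp_i$ with spectrum in $D_i$. If the ranks of the projections representing $p_i$ are bounded along $\omega$, we choose it arbitrarily. Otherwise we choose it so that the normalized limit trace on $p_iQp_i$ induces a measure with support $D_i$. Diagonal representations achieve this, since every probability measure on $D_i$ is a weak$^*$ limit, as $k\to\infty$, of averages of $k$ point masses. Then $\varphi'=e_s\varphi+\sum\sigma_i$ satisfies $d(\varphi,\varphi')\le\varepsilon$.

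Let $J\ne0$. It contains all projections of bounded rank. So if $p_i\notin J$, then $\sigma_i$ is of the second kind, and (U3) for $p_iQp_i$ gives $\spec(\sigma_i)_J=D_i$. The $D_i$ cover $X$, so \eqref{miss} now yields
\[
\spec\varphi'_J=\bigcup_{i:\ p_i\notin J}D_i.\qedhere
\]
\end{proof}

\begin{theorem}\label{suff}
If $X$ is admissible, then $C(X)$ is matricially semiprojective.
\end{theorem}

\begin{proof}
We first show that every homomorphism $\varphi\colon C(X)\to Q=\prod_\omega M_{k_n}(\C)$ is approximable. By Lemma \ref{finite} we may assume that there are only finitely many sets $\spec\varphi_J$.

Let $\mathcal J$ be the set of proper ideals $J$ for which $\varphi_J$ is approximable. It contains the maximal ideal, by (U3) and the spectral theorem. Put $J_0=\bigcap\mathcal J$. Then $\ker\varphi_{J_0}=\bigcap_{J\in\mathcal J}\ker\varphi_J$. These kernels form a finite chain, so $\spec\varphi_{J_0}=\spec\varphi_J$ for some $J\in\mathcal J$. Lemma \ref{absorb}, applied in $Q/J_0$, shows that $J_0\in\mathcal J$.

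Suppose $J_0\ne0$. Let $J_1$ be the closure of the union of the chain of ideals $I\subsetneq J_0$. If $J_1\ne J_0$, then $J_0/J_1$ is a minimal nonzero ideal of $Q/J_1$, and Lemma \ref{step} gives $J_1\in\mathcal J$. If $J_1=J_0$, then
\[
\|\varphi_{J_0}(f)\|=\inf_{I\subsetneq J_0}\|\varphi_I(f)\|\qquad(f\in C(X)).
\]
By finiteness there is an $I\subsetneq J_0$ with smallest $\spec\varphi_I$, and it attains the infimum for all $f$. Thus $\spec\varphi_I=\spec\varphi_{J_0}$, and Lemma \ref{absorb} gives $I\in\mathcal J$. Both cases contradict the definition of $J_0$. Hence $J_0=0$, and $\varphi$ is approximable.

If $C(X)$ were not matricially semiprojective, Lemma \ref{ES}(a) would give $\varepsilon>0$ and u.c.p.\ maps $\psi_n\colon C(X)\to M_{k_n}(\C)$ with defects tending to $0$, each at distance more than $\varepsilon$ from every homomorphism. They induce a homomorphism $\varphi$ into $Q$. Choose $\rho$ with finite spectrum and $d(\varphi,\rho)<\varepsilon$, and lift it to homomorphisms $\rho_n$. By compactness of $\Lip$ we get $\lim_\omega d(\psi_n,\rho_n)=d(\varphi,\rho)<\varepsilon$, a contradiction.
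\end{proof}

\subsection{Necessity}

To detect torsion as well as rational classes, we turn $K$-homology classes into approximate representations by compressing Cuntz pairs. This use of quasidiagonality is well established; see for instance \cite{Dad12}.

\begin{lemma}\label{small}
For every polyhedron $P$ there are a finite set $G\subseteq C(P)$ and $\gamma>0$ such that every Cuntz pair with $\|\pi(g)-\pi'(g)\|<\gamma$ for all $g\in G$ has class $0$ in $K_0(P)$.
\end{lemma}

\begin{proof}
Otherwise there are Cuntz pairs $(\pi_k,\pi_k')$ with nonzero classes such that $\|\pi_k(g)-\pi'_k(g)\|\to0$ for all $g\in C(P)$. Together they define an element of $KK(C(P),c_0)$ whose image under the $k$-th coordinate map is $[\pi_k,\pi_k']$. By \eqref{kunneth} this group is $K_0(P)\otimes\bigoplus_k\Z$, so all but finitely many of these images vanish. This is a contradiction.
\end{proof}

\begin{theorem}\label{nec}
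If $C(X)$ is matricially semiprojective, then $X$ is admissible.
\end{theorem}

\begin{proof}
Let $Y\subseteq X$ be closed, with polyhedral expansion $Y=\varprojlim P_m$. By \eqref{chern} it suffices to verify condition (b) of Lemma \ref{pro}. Fix $l$.

\emph{Step 1: the choice of $m$.} Take $G,\gamma$ for $P_l$ from Lemma \ref{small}. Choose $0<\varepsilon<1$ so that u.c.p.\ maps on $C(Y)$ at distance at most $3\varepsilon$ differ by less than $\gamma$ on $G$. By Lemma \ref{ES}(b), $C(Y)$ is matricially semiprojective. Let $\delta\le\varepsilon$ correspond to $\varepsilon$ as in Lemma \ref{ES}(a). Choose $m\ge l$ so that every $f\in\Lip\subseteq C(Y)$ is at distance less than $\delta/2$ from $C(P_m)$.

\emph{Step 2: representing a class.} Let $\alpha\in\bar K_0(P_m)$, and represent it by an even Fredholm module with unital representations. The index of its operator is $\langle\alpha,1\rangle=0$, so the operator is a compact perturbation of a unitary. Hence $\alpha=[\pi,\pi']$ for a Cuntz pair of unital representations. By the Weyl--von Neumann--Berg theorem \cite[Section II.4]{DavB}, $\pi'$ is a pointwise limit of diagonal representations which agree with it modulo the compacts. By Lemma \ref{small} for $P_m$, we may therefore assume that $\pi'$ is diagonal.

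Choose a Borel section $s$ of $Y\to P_m$. Using Borel functional calculus, extend $\pi$ and $\pi'$ to $C(Y)$ by $f\mapsto\pi(f\circ s)$ and $f\mapsto\pi'(f\circ s)$. The extension of $\pi'$ is still diagonal. For $f\in\Lip$, the essential norm of $\pi(f)-\pi'(f)$ is less than $\delta$.

\emph{Step 3: compression.} By compactness of $\Lip$ there is a diagonal projection $e$ of finite rank with $\|(1-e)(\pi(f)-\pi'(f))\|\le\delta$ for all $f\in\Lip$. By Lemma \ref{cut}, $e\pi(\cdot)e$ has defect at most $\delta$. It is therefore within $\varepsilon$ of a representation $\rho$ on the range of $e$. By the same lemma, $\pi''=\rho+(1-e)\pi'$ satisfies $d(\pi,\pi'')\le3\varepsilon$.

Restrict to $C(P_l)$, where $\pi,\pi',\pi''$ agree modulo the compacts. Lemma \ref{small} gives $[\pi,\pi'']=0$. So the image of $\alpha$ in $K_0(P_l)$ is
\[
[\pi'',\pi']=[\rho]-[e\pi']\in H_0(P_l).
\]
This image also lies in $\bar K_0(P_l)$, and hence is zero.
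\end{proof}

\section{Applications}

By the main theorem, a nonempty admissible compactum has dimension $0,1,2,3$ or $\infty$. A point, an interval and a square realize the first three values. We now realize the other two.

\subsection{Dimension three}

For a prime $p$, the Pontryagin surface $\Pi_p$ is a compactum with $\dim\Pi_p=\dim_{\Z/p}\Pi_p=2$ and $\dim_\Q\Pi_p=1$ \cite[Example 1.9]{DrS}. For $p=2$ it is obtained from $S^2$ by repeatedly subdividing and replacing each triangle by a M\"obius band.

\begin{theorem}\label{cone}
The cone $X$ over $\Pi_p$ has dimension $3$, and $C(X)$ is matricially semiprojective.
\end{theorem}

\begin{proof}
The cone is the union of its vertex and countably many copies of $\Pi_p\times[0,1]$, so $\dim X\le3$. For a field $F$, the countable union theorem and the product formula \cite[Th.~1.5, Prop.~3.3]{DrS} give $\dim_FX=\dim_F\Pi_p+1$. Thus $\dim X\ge\dim_{\Z/p}X=3$ and $\dim_\Q X=2$. As $X$ is contractible, condition (5) holds.
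\end{proof}

\begin{remark}
A $3$-dimensional polyhedron, or a $3$-dimensional compact subset of $\R^4$, has $\dim_\Q=3$ \cite[Example 1.3, Th.~1.10]{DrS}. So the criterion of \cite{ES} is valid for all polyhedra, and for all relations on at most four Hermitian matrices.
\end{remark}

\subsection{Infinite dimension}

We follow the method of Dranishnikov \cite{Dr88}, Dydak and Walsh \cite{DW}, and Levin \cite{Lev}. Unwanted classes on closed subsets are killed one at a time, while a map to a fixed space is kept \emph{essential}, that is, not null-homotopic. The use of Miller's theorem for this purpose comes from \cite{DW}.

Let $T$ be a connected CW-complex, and let $F$ be a continuous contravariant functor from compacta to countable abelian groups. Call $F$ \emph{removable for $T$} if the following holds. For every polyhedron $P$, essential map $g\colon P\to T$, closed $A\subseteq P$ and $x\in F(A)$, there are a polyhedron $P'$ and a map $r\colon P'\to P$ such that $gr$ is essential and $x$ pulls back to $0$ in $F(r^{-1}(A))$. A direct sum of two removable functors is removable, by applying the definition twice.

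\begin{lemma}\label{limit}
Let $F$ be removable for $T$, and let $g\colon P_1\to T$ be an essential map on a polyhedron. There are a compactum $X$ and a map $X\to P_1$ such that $X\to P_1\to T$ is essential and $F(Y)=0$ for all closed $Y\subseteq X$.
\end{lemma}

\begin{proof}
We construct polyhedra $P_1\leftarrow P_2\leftarrow\cdots$ on which $g$ stays essential. Once $P_l$ is constructed, fix a countable family $\mathcal A_l$ of closed sets such that every closed subset of $P_l$ is the intersection of a decreasing sequence from $\mathcal A_l$. There are countably many triples $(l,A,x)$ with $A\in\mathcal A_l$ and $x\in F(A)$. At step $m$ we treat one triple with $l\le m$, in such an order that every triple is eventually treated. To treat it, pull $A$ and $x$ back to $P_m$ and let $P_{m+1}\to P_m$ be given by removability.

Let $X=\varprojlim P_m$. The map $X\to T$ is essential by continuity. A closed $Y\subseteq X$ is the inverse limit of its images in the $P_l$. So every element of $F(Y)$ is pulled back from some $x\in F(A)$, where $A\in\mathcal A_l$ contains the image of $Y$. This pullback is zero because $(l,A,x)$ has been treated.
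\end{proof}

Let $T_1=S^4\cup_2e^5$ be the mod $2$ Moore space, and let $T_2$ be the classifying space of $K^1(\,\cdot\,;\Z/2)$. Both are connected simple spaces whose homotopy groups are finite $2$-groups. By induction up their Postnikov towers, $\map(\,\cdot\,,T_i)$ takes mod $2$ homology equivalences of CW-complexes to weak equivalences.

\begin{lemma}\label{remove}
\leavevmode
\begin{enumerate}
\item[(a)] $H^2(\,\cdot\,;\Q)$ is removable for $T_1$ and for $T_2$.
\item[(b)] $[\,\cdot\,,SU]$ is removable for $T_1$.
\item[(c)] $\tors H^3(\,\cdot\,;\Z)$ is removable for $T_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon P\to T$, $A$ and $x$ be given. By continuity, $x$ extends to a neighborhood $N$ of $A$ which is a subcomplex of a subdivision of $P$; in case (c) it extends as a torsion class. Put $W=\overline{P\setminus N}$ and $R=N\cap W$. Then $W\cap A=\emptyset$.

We choose a fibration $\tilde N\to N$ on which $x$ becomes zero. In cases (a) and (b) we pull back the path fibration along a map representing $x$. The fibre is then $K(\Q,1)$ or $\Omega SU\simeq BU$, respectively. In case (c), Serre's theorem \cite[Th.~1.6]{Gr} says that $x$ is the obstruction to lifting the structure group of some principal $PU(n)$-bundle over $N$ to $U(n)$. We take the associated $\C P^{n-1}$-bundle. Over its total space the structure group reduces to the stabilizer of a point, which lifts to $U(n)$, so $x$ becomes zero.

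Let $\tilde R\subseteq\tilde N$ be the preimage of $R$. Let $\tilde P$ be the double mapping cylinder of $\tilde N\leftarrow\tilde R\to W$, with its natural map $r\colon\tilde P\to P$. Then $r^{-1}(A)\subseteq\tilde N$.

It suffices to show that $gr$ is essential. Indeed, $\tilde P$ is homotopy equivalent to an increasing union of a sequence of finite complexes $Z_i$. The groups $\pi_1(\map(Z_i,T),*)$ are finite, so their $\varprojlim^1$ is trivial. By Milnor's exact sequence, an essential map on $\tilde P$ is therefore essential on some $Z_i$. Thus there is a map from a polyhedron $P'$ to $\tilde P$ on which $gr$ stays essential. The preimage of $A$ in $P'$ maps into $\tilde N$, so $x$ vanishes there.

\emph{Cases (a) and (b).} Let $\Phi$ be the fibre. We claim that the inclusion of constant maps $T\to\map(\Phi,T)$ is a weak equivalence. For $K(\Q,1)$ this holds because it has the mod $2$ homology of a point. For $BU$ we argue as in \cite{FM}. Quillen \cite{Q} constructed a mod $2$ homology equivalence $BGL(\overline{\mathbb F}_3)\to BU$. Miller's theorem \cite[Th.~A]{Mi} states that the space of pointed maps from the classifying space of a locally finite group to a connected finite-dimensional complex is weakly contractible. It applies to $GL(\overline{\mathbb F}_3)$ and $T_1$, and proves the claim.

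By induction over simplices (Zabrodsky's lemma), the maps $\map(N,T)\to\map(\tilde N,T)$ and $\map(R,T)\to\map(\tilde R,T)$ are weak equivalences. Since $P$ is the homotopy pushout of $N\leftarrow R\to W$, so is $\map(P,T)\to\map(\tilde P,T)$. Hence $gr$ is essential.

\emph{Case (c).} The Dolbeault operator of $\C P^{n-1}$ is $PU(n)$-invariant, and its equivariant index is the trivial one-dimensional representation. As in \cite[Section 4]{At}, the fibrewise operator therefore gives a left inverse in $KK$ to the inclusion $C_0(N\setminus R)\to C_0(\tilde N\setminus\tilde R)$. By excision,
\[
r^*\colon K^*(P,W;\Z/2)\to K^*(\tilde P,W;\Z/2)
\]
is injective. The map $r$ is the identity on $W$, so the four lemma shows that $r^*$ is injective on $K^1(P;\Z/2)=[P,T_2]$. Hence $gr$ is essential.
\end{proof}

\begin{theorem}\label{infinite}
There is a hereditarily infinite-dimensional compactum $X$ such that $C(X)$ is matricially semiprojective.
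\end{theorem}

\begin{proof}
Apply Lemma \ref{limit} to $F=H^2(\,\cdot\,;\Q)\oplus[\,\cdot\,,SU]$ and a homotopy equivalence $P_1\to T_1$. The resulting compactum $X_0$ satisfies condition (3). It has an essential map to the $3$-connected space $T_1$, so $\dim X_0\ge4$. By Proposition \ref{top}, $\dim X_0=\infty$.

Every map from a closed subset of $X_0$ to $SU$ is null-homotopic, and hence extends over $X_0$. By a theorem of Dranishnikov \cite{Dr91}, this extension property for a complex $L$ implies $\dim_{H_n(L)}X_0\le n$ for all $n\ge1$. Since $H_3(SU)=\Z$, we get $\dim_\Z X_0\le3$. By results of Ancel \cite{An} and Pol \cite{Pol}, an infinite-dimensional compactum with finite $\dim_\Z$ has a hereditarily infinite-dimensional closed subset (see \cite[Section 1]{Lev2}). Let $X$ be such a subset of $X_0$. It is admissible, so Theorem \ref{suff} applies.
\end{proof}

Finally, ordinary cohomology as in (4) cannot replace $K$-theory in infinite dimensions.

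\begin{theorem}\label{needK}
There is an infinite-dimensional compactum $X$ with $H^2(Y;\Q)=0$ and $H^3(Y;\Z)=0$ for all closed $Y\subseteq X$, such that $C(X)$ is not matricially semiprojective.
\end{theorem}

\begin{proof}
The inclusion $S^3=SU(2)\subseteq SU$ generates $K^1(S^3)$. Its reduction mod $2$ is an essential map $g\colon S^3\to T_2$. Apply Lemma \ref{limit} to $g$ and $F=H^2(\,\cdot\,;\Q)\oplus\tors H^3(\,\cdot\,;\Z)$. For every closed subset $Y$ of the resulting $X$, the group $H^3(Y;\Z)$ is torsion by Lemma \ref{carrier}, and hence zero. On the other hand, $X\to S^3\to SU$ is essential, since its class in $K^1(X)$ is nonzero mod $2$. So (4) holds and (3) fails. By Theorem \ref{main}, $\dim X=\infty$ and $C(X)$ is not matricially semiprojective.
\end{proof}

\end{document}
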